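# Holomorphic extensions of spherical representations: exact growth on the crown

Claude

*Autonomous unpublished manuscript*

## Introduction

Akhiezer and Gindikin [AG90] attached to a Riemannian symmetric space $G/K$ of noncompact type its complex crown
$$\Xi=G\exp(i\Omega)K_{\mathbb C}/K_{\mathbb C},\qquad \Omega=\{X\in\mathfrak a:\ |\alpha(X)|<\tfrac\pi2\text{ for all roots }\alpha\}.$$
Let $G$ be simple, and let $\pi$ be a non-trivial irreducible unitary representation with a $K$-fixed unit vector $v_0$. The orbit map of $v_0$ extends holomorphically to $\Xi$. Krötz and Stanton [KS05, Th. 2.4] proved that $s_\pi(xK_{\mathbb C})=\|\pi(x)v_0\|^2$ satisfies
$$s_\pi(\exp(i(1-\varepsilon)X)K_{\mathbb C})\ge C_\pi|\log\varepsilon|\qquad(X\in\partial\Omega).$$
In [KS04] they had pointed out the difficulty of a precise estimate along the whole boundary. Krötz and Opdam [KO08, Th. 7.2] later found precise rates for radial approach to the finitely many extreme points of $\overline\Omega$. Simon [Si24] proved polynomial upper bounds on all of $\Omega$, for all $K$-finite vectors.

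This paper determines the order of magnitude of $s_\pi$ uniformly on all of $\Xi$, for every such $\pi$. In §1 we attach an elementary function $\Psi_B$ to each of finitely many chains $B$ of orthogonal roots. The main result, Theorem 4.3, is
$$s_\pi(\exp(iY/2)K_{\mathbb C})\asymp\sum_{B\in\mathcal B_\pi}\Psi_B(Y)\qquad(Y\in2\Omega\text{ dominant}).$$
The set $\mathcal B_\pi$ always contains the chain formed by the highest root, and it contains every chain if $\pi$ is tempered. Thus only finitely many growth laws occur in the spherical unitary dual. The logarithm in [KS05] is the true rate exactly when the highest root has multiplicity one and $X$ is interior to a facet. In all other cases it can be replaced by an explicit power, at least $\varepsilon^{-1/2}$.

The main step is in §2. We show that the leading coefficient of $s_\pi$ at a facet is an oscillator coefficient times a positive definite function on a smaller group, so that the construction can be repeated. The chains come from Kostant's cascade [Ko12]. Removing oscillator representations layer by layer is an idea from the theory of rank [Ho82], [We03], [Sa07]. In §3 we prove an upper bound common to all $\pi$. The method of reading its exponents from Weyl group representations, and their values at the extreme points, are due to [KO08]. The two parts are combined in §4.

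## §1 Chains of orthogonal roots

Let $G$ be a connected noncompact simple Lie group contained in its complexification. (For semisimple groups, $s_\pi$ is a product over the simple factors.) We use the standard notation $\theta,\mathfrak k,\mathfrak a,\Sigma\supset\Sigma^+,\mathcal W$. Write $H_\alpha$ for coroots and $m_\alpha=\dim\mathfrak g^\alpha$, with $m_\alpha=0$ if $\alpha\notin\Sigma$. Let $\beta$ be the highest root and $m=m_\beta$. Set
$$D=2\Omega,\qquad\mathcal A=D\cap\overline{\mathfrak a^+},\qquad\varepsilon_\alpha(Y)=\pi-\alpha(Y).$$
If $\phi_\pi$ is the spherical function of $\pi$, then
$$F_\pi(Y):=s_\pi(\exp(iY/2)K_{\mathbb C})=\phi_\pi(\exp iY)\qquad(Y\in D).$$
By invariance, $F_\pi|_{\mathcal A}$ determines $s_\pi$. Constants implied by $\lesssim$ and $\asymp$ may depend on the representation unless we say otherwise.

**Definition 1.1.** A *chain* is a sequence $B=(\beta_1,\dots,\beta_k)$, $k\ge1$, with the following properties. The root $\beta_j$ is the highest root of $\Sigma_j$, where $\Sigma_1=\Sigma$ and $\Sigma_{j+1}$ is an irreducible component of $\Sigma_j\cap\beta_j^\perp$. Moreover, with $H_j=H_{\beta_j}$,
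$$\sum_j|\alpha(H_j)|\le2\qquad(\alpha\in\Sigma).\tag{1.1}$$

We put $\Gamma_j=\{\alpha\in\Sigma_j:\alpha(H_j)=1\}\subset\Sigma^+$.

**Lemma 1.2.** *All roots of a chain have the length of $\beta$. For $j<k$ there is $\mu\in\Gamma_j$ with $\mu(H_{j+1})=1$, and $\beta_j+\beta_{j+1}-\mu$ is also such a root.*

**Proof.** Some longest root $\alpha$ of $\Sigma_j$ is not orthogonal to $\beta_{j+1}$. If $\beta_{j+1}$ were shorter, then $|\alpha(H_{j+1})|\ge2$. Then (1.1) would give $\alpha\in\Sigma_{j+1}$, which is impossible since highest roots are longest. For the second assertion, $\Gamma_j\cup\{\beta_j\}$ spans the same space as $\Sigma_j$, so some $\mu\in\Gamma_j$ has $\mu(H_{j+1})\neq0$. Now use (1.1) and the reflections in $\beta_j,\beta_{j+1}$. ∎

Set $\ell_1=0$ and
$$\ell_{j+1}=\begin{cases}|\ell_j-\frac12m_{(\beta_j-\beta_{j+1})/2}|&(m=1),\\0&(m>1),\end{cases}\qquad a_j=m-1+\ell_j.$$
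Let $d_j=\min_{\alpha\in\Gamma_j}\varepsilon_\alpha$, with $d_j=\pi$ if $\Gamma_j=\emptyset$. On $\mathcal A$ we have $d_j\ge\varepsilon_{\beta_j}$. Define
$$\Psi_B=\Theta_1\cdots\Theta_k,\qquad
\Theta_j=\prod_{\alpha\in\Gamma_j}\varepsilon_\alpha^{-m_\alpha/2}\times\begin{cases}\varepsilon_{\beta_j}^{-a_j}&(a_j>0),\\1+\log(d_j/\varepsilon_{\beta_j})&(a_j=0).\end{cases}\tag{1.2}$$

Let $\mathfrak a_j=\bigcap_{i\le j}\ker\beta_i$, with orthogonal projection $p_j$. Decompose $\mathfrak a_{j-1}=\mathfrak b_j\oplus\mathfrak c_j$ orthogonally, where $\mathfrak b_j$ is spanned by the coroots of $\Sigma_j$. Put
$$P_j=\tfrac\pi2(H_1+\dots+H_j),\qquad\mathcal U_j=\{Z\in\mathfrak a_j:\ P_j+\rho Z\in\overline D\text{ for some }\rho>1\}.$$
Then $\mathcal U_0=D$. By convexity and reflection, $\frac t2H_j+\mathcal U_j\subset\mathcal U_{j-1}$ for $|t|<\pi$.

**Lemma 1.3.** *Let $Y_0\in\overline{\mathcal A}\cap\partial D$ and $S=\{\alpha\in\Sigma:\alpha(Y_0)=\pi\}$.*

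(i) *There is a chain $(\beta_1,\dots,\beta_r)$ in $S$ with $S\subset\bigcup_j(\Gamma_j\cup\{\beta_j\})$. Every chain in $S$ is an initial segment of it.*

(ii) *The number $n_j=\frac12\sum_{\alpha\in\Gamma_j\cap S}m_\alpha$ is positive for $j<r$.*

(iii) *For $j\le r$, the projection $Z$ of $Y_0$ to $\mathfrak c_j$ belongs to $\mathcal U_{j-1}$.*

**Proof.** Suppose that orthogonal roots $\gamma_i$ take the value $\pi$ at $Y\in\overline D$. Reflecting $Y$ in them gives
$$\tfrac\pi2\sum|\alpha(H_{\gamma_i})|+\big|\alpha\big(Y-\tfrac\pi2\sum H_{\gamma_i}\big)\big|\le\pi\qquad(\alpha\in\Sigma).\tag{1.3}$$

(i) If a component meets $S$, its highest root lies in $S$. By (1.3) it therefore suffices to show that at most one component of $\Sigma_j\cap\beta_j^\perp$ meets $S$. If there are several components, then $\Sigma_j$ is not of type $A$, so exactly one of its simple roots is not orthogonal to $\beta_j$. That root is adjacent to every component, and hence orthogonal to none of their highest roots. By (1.3), two of these cannot both lie in $S$.

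(ii) The two roots in Lemma 1.2 have sum $\beta_j+\beta_{j+1}$, so they lie in $S$.

(iii) The average of $Y_0$ over the Weyl group of $\Sigma_j$ is $P_{j-1}+Z\in\overline D$. Call a root $\alpha$ bad if $\alpha(P_{j-1}+Z)=\pi$ and $\alpha(Z)\ne0$. We must exclude bad roots.

A bad root equals $\pi$ on the whole orbit just averaged. So it lies in $S$ and is orthogonal to $\Sigma_j$. By (i) and (1.3), it lies in some $\Gamma_i$, $i<j$, and is orthogonal to $\beta_{i+1}$. Choose a bad $\alpha$ with $i$ maximal. One of the two roots $\mu\in\Gamma_i$ of Lemma 1.2 has $\langle\mu,\alpha\rangle>0$, and then $\mu-\alpha\in\Gamma_{i+1}$.

If $i+1<j$, then (1.3) gives $\mu(Z)=0$ and $\mu(P_{j-1})=\pi$. Thus $\beta_{i+1}-\mu+\alpha\in\Gamma_{i+1}$ is bad, contrary to maximality. If $i+1=j$, then $\mu$ is bad but not orthogonal to $\beta_j$, again a contradiction. ∎

We call $(\beta_1,\dots,\beta_r)$ the *chain of $Y_0$*. For $j\le r$ and $u\downarrow0$,
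$$\Theta_j((1-u)Y_0)\asymp\begin{cases}u^{-a_j-n_j}&(a_j+n_j>0),\\|\log u|&(a_j=n_j=0).\end{cases}\tag{1.4}$$

A non-empty set $\mathcal B$ of chains is *closed* if it contains the initial segments of its members. Write $\Psi_{\mathcal B}=\sum_{B\in\mathcal B}\Psi_B$. Every $\Theta_j$ is bounded below, and it is bounded near points where $\beta_j<\pi$. Hence near $Y_0$ we have $\Psi_{\mathcal B}\asymp\Psi_B$, where $B$ is the longest initial segment of the chain of $Y_0$ that lies in $\mathcal B$.

## §2 The leading coefficient at a facet

The induction requires characters of $K$. In this section $G$ is replaced by its universal cover and $K$ by its preimage. Let $\pi$ be a non-trivial irreducible unitary representation, and let $v$ be a unit vector on which $\mathfrak k$ acts by a character $\chi$. We call $\phi(g)=\langle\pi(g)v,v\rangle$ *$\chi$-spherical*.

Normalize $|\beta|=1$, and write $H=H_\beta$, $\Gamma=\Gamma_1$. Choose $E\in\mathfrak g^\beta$ with $[E,\theta E]=-H$ and $\chi(E+\theta E)=i\ell$, $\ell\ge0$. Then $\ell=0$ if and only if $\chi=0$. If $\ell>0$, then $\mathfrak g$ is Hermitian and $m=1$.

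The orbit map of $v$ extends holomorphically to the universal cover of $G\exp(i\Omega)K_{\mathbb C}$ ([KS05, Th. 1.1]; see [Si24] for covering groups). Thus $F(Y)=\phi(\exp iY)$ is finite on $D$. It is the Laplace transform of the spectral measure of $v$ under $A=\exp\mathfrak a$. We attach such a Laplace transform to every positive definite function that occurs below.

The radial part of the Casimir operator [HS94, Part I, Ch. 5] gives
$$\Delta F+\sum_{\alpha>0}m_\alpha\cot\alpha\;\partial_\alpha F=\Big(c+\frac{\ell^2}4\sum_{\gamma>0,\ |\gamma|=1}\tan^2\frac\gamma2\Big)F.\tag{2.1}$$
Evaluation at $0$ shows that $c\ge0$. We use the coordinates $Y=\frac t2H+Y'$, $Y'\in\mathfrak a_1$, so that $\partial_\beta=\partial_t$ and $\varepsilon_\beta=\pi-t$.

### A monotone quantity

**Lemma 2.1.** *The following hold on $\mathcal A$.*

(i) *$F\ge1$, and $\partial_\alpha F\ge0$ for $\alpha>0$. Also $|\nabla F|\asymp\partial_tF$ and $\partial_YF\asymp t\,\partial_tF$, with constants depending only on $\Sigma$.*

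(ii) *$F\lesssim\partial_tF$ for $t\ge\pi/4$.*

(iii) *$|\nabla\log F|\lesssim1/\varepsilon_\beta$.*

**Proof.** The function $\log F$ is convex and $\mathcal W$-invariant, so its gradient is dominant on $\mathcal A$. Two non-zero dominant vectors form an angle bounded away from $\pi/2$. This gives (i).

Since $\pi$ is non-trivial, the spectral measure is not $\delta_0$. So its support spans $\mathfrak a^*$, and $\log F$ is strictly convex. Now (ii) follows from $\partial_Y\log F\ge\log F$.

Log-convexity and (2.1) give $|\nabla F|^2\le F\Delta F\lesssim\varepsilon_\beta^{-1}F|\nabla F|+\varepsilon_\beta^{-2}F^2$, which proves (iii). ∎

Set $w(t)=\sin^mt\,\cos^\ell\frac t2$ and
$$Q=w\big(\partial_tF+\tfrac\ell2\tan\tfrac t2\,F\big)=\sin^mt\,\cos^{2\ell}\tfrac t2\ \partial_t\big(\cos^{-\ell}\tfrac t2\,F\big).\tag{2.2}$$
With $a=m-1+\ell$, put $g(\varepsilon)=\varepsilon^{-a}$ if $a>0$, and $g(\varepsilon)=1+\log(\pi/\varepsilon)$ if $a=0$.

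**Lemma 2.2.** *For $Y'\in\mathcal U_1$, the function $Q(t,Y')$ increases on $[0,\pi)$ to a limit $C(Y')\in(0,\infty)$. We have $Q(Y)\asymp C(Y')$ for $Y\in\mathcal A$, $t\ge\pi/4$. For a constant $\kappa=\kappa(m,\ell)>0$,*
$$\lim_{t\uparrow\pi}F(t,Y')/g(\pi-t)=\kappa\,C(Y').\tag{2.3}$$

**Proof.** Since $m=1$ or $\ell=0$, differentiation gives
$$\partial_tQ=w\big(\partial_t^2F+m\cot t\,\partial_tF-\tfrac{\ell^2}4\tan^2\tfrac t2\,F+\tfrac\ell2F\big).\tag{2.4}$$
The spaces $\mathfrak g^{\pm\beta}$ generate a copy of $\mathfrak{so}(1,m+1)$ that commutes with $\mathfrak a_1$. Restrict $\phi$ to the corresponding product group and decompose it into pure positive definite functions. For each of these, the right side of (2.4) is nonnegative by the rank one case of (2.1). Hence $Q$ increases.

Let $Y\in\mathcal A$, $t\ge\pi/4$, and $\varepsilon=\pi-t$. Increase $t$ to $\pi$ with $Y'$ fixed. This segment stays dominant, and on it $\varepsilon_\alpha\ge\varepsilon/2$ for every positive $\alpha\ne\beta$. Substitute (2.1) into (2.4). The Laplacian of $F$ in $Y'$ is nonnegative and can be discarded. If $\ell>0$, note that $\tan\frac t2\gtrsim1/\varepsilon$ on the segment. Lemma 2.1 now gives $\partial_tQ\lesssim Q/\varepsilon$. The segment has length $\varepsilon$, so $C(Y')\lesssim Q(Y)$.

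Every element of $\mathcal U_1$ is conjugate to such a $Y'$ under the stabilizer of $\beta$. Thus $C$ is finite and positive. Integrating (2.2) gives (2.3). ∎

### The oscillator factor

Set $\Lambda(Y')=\prod_{\alpha\in\Gamma}(\cos\alpha(Y'))^{-m_\alpha/4}$. For $Y\in\mathcal A$ and $\alpha\in\Gamma$, the number $\frac\pi2-\alpha(Y')$ lies between $\varepsilon_\alpha/2$ and $\varepsilon_\alpha$. Pairing $\alpha$ with $\beta-\alpha$ gives
$$\Lambda(Y')\asymp\prod_{\alpha\in\Gamma}\varepsilon_\alpha(Y)^{-m_\alpha/2}\qquad(Y\in\mathcal A).\tag{2.5}$$

Let $\Sigma'$ be empty, or a component of $\Sigma\cap\beta^\perp$ whose highest root $\beta'$ has the length of $\beta$. Let $L$ be the simply connected group whose Lie algebra is generated by $\mathfrak a_1$ and the root spaces of $\Sigma'$. It centralizes $\mathfrak g^{\pm\beta}$. *Tempered* means weakly contained in the regular representation.

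**Proposition 2.3.** *There is a non-zero continuous positive definite function $\phi'$ on $L$, with Laplace transform $F'$, such that:*

(i) *$C=\Lambda F'$ on $\mathcal U_1$.*

(ii) *If $\Sigma'\neq\emptyset$, then $\phi'$ is $\chi'$-spherical with parameter $\ell'=|\ell-\frac12m_{(\beta-\beta')/2}|$ for $m=1$, and $\ell'=0$ for $m>1$.*

(iii) *If $\pi$ is tempered, so is the representation generated by $\phi'$.*

**Proof.** We may assume $\mathfrak a_1\neq0$. Put $V=\bigoplus_{\alpha\in\Gamma}\mathfrak g^\alpha$, $\dim V=2n$, and $N=\exp(V+\mathfrak g^\beta)$. Scale the Cartan inner product on $\mathfrak g$ so that $(E,E)=1$. For $z\in\mathfrak g^\beta$, the operator $J_zx=[z,\theta x]$ on $V$ satisfies
$$([x,y],z)=(J_zx,y),\qquad J_z^2=-(z,z).$$
In particular, $J=J_E$ satisfies $[x,Jx]=(x,x)E$.

By the Mautner phenomenon, $\exp\mathfrak g^\beta$ fixes no non-zero vector. The Stone–von Neumann theorem gives
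$$\pi|_{N\rtimes L}=\int^\oplus_{\mathfrak g^\beta\setminus0}\omega_\xi\otimes\tau_\xi .$$
Here $\omega_\xi$ is the Schrödinger representation with central character $e^{i(\xi,\cdot)}$, extended to $L$ by the oscillator representation, and $\tau_\xi$ is a representation of $L$.

We recall the standard formulas for $\omega_\xi$ (cf. [Fo89]). If $x$ runs through an orthonormal basis of $V$, then $-\sum d\omega_\xi(x)^2=|\xi|(n+2\mathcal N)$. The number operator $\mathcal N$ has spectrum $\{0,1,2,\dots\}$, and its kernel is spanned by the vacuum vector. The vacuum coefficient $\psi_\xi$ on $L$ vanishes nowhere and is a continuous function of $\xi/|\xi|$. For $X\in\mathfrak a_1$,
$$\psi_E(\exp X)=\prod_{\alpha\in\Gamma}(\cosh\alpha(X))^{-m_\alpha/4}.$$
For $\xi=E$, the algebra $\mathfrak k\cap\mathfrak l$ acts on the vacuum by $\chi_\omega(Z)=\frac i4\operatorname{tr}_V(J\operatorname{ad}Z)$.

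*Step 1: a limit of coefficients.* We use the matching of elliptic and unipotent orbits in $\mathrm{Sl}(2)$ from [KO08, Lemma 3.3]. It shows that $\exp(-isE)$ lies over the crown for $0\le s<1$. So
$$v_s=\pi(\exp(-isE))v=e^{s\xi_E}v,\qquad\xi_E=(\xi,E),$$
is a smooth vector. The Cartan decomposition in $\mathrm{Sl}(2,\mathbb R)$ gives
$$\phi(\exp(yE)l)=\Big(\frac{1+iy/2}{1-iy/2}\Big)^{\ell/2}\phi(\exp(qH)l)\qquad(y=2\sinh q,\ l\in L).$$
Continue this identity to $y=-2is$, where $s=\sin\frac t2$. We obtain
$$\|v_s\|^2=\Big(\frac{1+s}{1-s}\Big)^{\ell/2}F(t,0).$$
We also find that $\phi_s(l)=\langle\pi(l)v_s,v_s\rangle/\|v_s\|^2$ has Laplace transform $F(t,Y')/F(t,0)$.

By (2.3) and the continuity theorem for Laplace transforms, $\phi_s$ converges locally uniformly on $\exp\mathfrak a_1$ as $s\to1$. Each $\phi_s$ is $\chi$-spherical, so it converges on $L$. The limit $\phi_\infty$ is continuous and has Laplace transform $C/C(0)$ on $\mathcal U_1$.

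*Step 2: $v_s$ approaches the vacuum.* For $x\in V$ we have $\chi(x+\theta x)=0$, because $\exp\pi(E+\theta E)$ acts on $V+\theta V$ by $-1$. Hence $x+\theta x-isJx$ annihilates $v_s$. Skew-symmetry of $d\pi(\mathfrak g)$ then gives
$$\langle d\pi([x+\theta x,Jx])v_s,v_s\rangle=2is\,\|d\pi(Jx)v_s\|^2.$$
Sum this over an orthonormal basis. The brackets add up to $2nE+Z_0$, where $Z_0=\sum[\theta x,Jx]$. Replacing the basis by its image under $J$ shows that $Z_0\in\mathfrak k$. Also $[E,Z_0]=\sum[Jx,Jx]=0$. So $Z_0$ acts on $v_s$ by the constant $\chi(Z_0)$.

Write $\mathbb E_s$ for expectation in the state $v_s/\|v_s\|$. We have shown that
$$\mathbb E_s\big(n(|\xi|-\xi_E)+2|\xi|\mathcal N\big)=\frac{n(1-s)}s\,\mathbb E_s(\xi_E)+O(1)\qquad(s\to1).\tag{2.6}$$
By (2.3), $\|v_s\|$ tends to infinity, at most polynomially in $(1-s)^{-1}$. Since $\mathbb E_s(\xi_E)=\partial_s\log\|v_s\|$, the right side of (2.6) is bounded along some sequence $s\to1$. For each $T$, the part of $v_s$ with $\xi_E\le T$ has bounded norm. Thus $\xi_E\to\infty$ in probability. Both terms on the left of (2.6) are nonnegative, so along our sequence
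$$\xi/|\xi|\to E\quad\text{and}\quad\mathcal N\to0\qquad\text{in probability}.$$

Consequently $\phi_\infty/\psi_E$ is a pointwise limit of diagonal coefficients of $\tau=\int^\oplus\tau_\xi$, taken at vectors of norm at most one. Hence $\phi'=C(0)\phi_\infty/\psi_E$ is positive definite, and its representation is weakly contained in $\tau$. This proves (i).

*Step 3: the character.* We have $\chi'=\chi-\chi_\omega$. If $m>1$, the simple factor of $L$ is not Hermitian, and $\chi'=0$.

Let $m=1$, $\mu=(\beta-\beta')/2$ and $E'\in\mathfrak g^{\beta'}$. The operator $J\operatorname{ad}E'$ maps $\mathfrak g^\alpha$ to $\mathfrak g^{\beta-\beta'-\alpha}$. Hence
$$\chi_\omega(E'+\theta E')=\tfrac i2\operatorname{tr}_V(J\operatorname{ad}E')=-\tfrac i2\sum_x(E',[\theta x,Jx]),$$
where $x$ runs through an orthonormal basis of $\mathfrak g^\mu$. If $\mu$ is not a root, this vanishes. In that case $\ell=0$ too, since $\Sigma$ is not of type $C$ or $BC$.

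If $\mu$ is a root, then $\beta(H_\mu)=2$ and $[x,\theta x]=-\frac12H_\mu$ for unit $x\in\mathfrak g^\mu$. By $\mathfrak{sl}(2)$ theory, $E'=[\theta x,Jx]=-(\operatorname{ad}\theta x)^2E$ is a unit vector of the line $\mathfrak g^{\beta'}$. It is continuous and even in $x$, and hence independent of $x$. Thus $\chi_\omega(E'+\theta E')=-\frac i2m_\mu$. Applying $\chi$ to
$$[x+\theta x,Jx+\theta Jx]=(E+\theta E)+(E'+\theta E')$$
gives $\chi(E'+\theta E')=-i\ell$. This proves (ii).

*Step 4: temperedness.* Let $f\in C_c(L)$ and $p\in C_c^\infty(\mathfrak g^\beta\setminus0)$ with $|p|\le1$. Let $\Pi_\xi$ be the vacuum projection. Fourier inversion on $N$ gives Schwartz functions $k_l$, continuous in $l\in L$, with $\omega_\xi(k_l)=p(\xi)\Pi_\xi\omega_\xi(l)^{-1}$. The integrable function $f^\sharp(xl)=f(l)k_l(x)$ on $N\rtimes L$ acts by $p(\xi)\Pi_\xi\otimes\tau_\xi(f)$.

In the regular representation of $N\rtimes L$, the $\tau_\xi$ are multiples of the regular representation $\mathrm{reg}_L$, because $\operatorname{Ind}_N^{N\rtimes L}(\omega_\xi|_N)=\omega_\xi\otimes\mathrm{reg}_L$. If $\pi$ is tempered, so is its pullback to $N\rtimes L$, since the map to $G$ has closed image and central kernel. Hence $\|\pi(f^\sharp)\|\le\|\mathrm{reg}_L(f)\|$. Varying $p$ gives $\|\tau(f)\|\le\|\mathrm{reg}_L(f)\|$, which proves (iii). ∎

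## §3 An upper bound for all representations

We return to spherical $\pi$ and write $F=F_\pi$.

### Estimates along rays

**Proposition 3.1.** *If $B$ is the chain of $Y_0$, then $F((1-u)Y_0)\lesssim\Psi_B((1-u)Y_0)$ as $u\downarrow0$.*

**Proof.** For $X\in\mathfrak a$, consider the operator
$$T_X=\partial_X+\tfrac12\sum_{\alpha>0}m_\alpha\alpha(X)\cot\alpha\,(1-s_\alpha)$$
on analytic functions on $D$. These operators differ from Cherednik's commuting operators by elements of $\mathbb C[\mathcal W]$. Cherednik's operators and $\mathcal W$ satisfy the graded Hecke algebra relations, and symmetric polynomials in those operators act on $F$ by scalars [Op95, §2].

Let $\mathcal M_b$ be the span of all $T_{X_1}\cdots T_{X_i}F$ with $i\le b$. By these facts, $\mathcal M_b$ is a quotient of the $\mathcal W$-module of polynomials of degree at most $b$, and $\mathcal M=\bigcup_b\mathcal M_b$ is finite dimensional. Evaluation at $Y$ defines $\Phi(Y)\in\mathcal M^*$, and
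$$\partial_X\Phi=T_X^*\Phi-\tfrac12\sum_{\alpha>0}m_\alpha\alpha(X)\cot\alpha\,(1-s_\alpha)\Phi.\tag{3.1}$$
This is the Knizhnik–Zamolodchikov connection, which is flat ([Ch91], [Op95, §3]).

Let $R$ be the component of $\{\alpha:\alpha(Y_0)\in\pi\mathbb Z\}$ containing $\beta$, and let $R_0$ consist of its roots that vanish at $Y_0$. By Lemmas 1.2 and 1.3, $R=(-S)\cup R_0\cup S$. The element
$$\mathbf c=\tfrac12\sum_{\alpha\in R^+}m_\alpha(1-s_\alpha)$$
is central in $\mathbb C[\mathcal W(R)]$. The restriction $\Phi_b(u)$ of $\Phi((1-u)Y_0)$ to $\mathcal M_b$ is fixed by $\mathcal W(R_0)$. With $\mathcal W$-invariant norms, (3.1) gives
$$\Phi_b'=-u^{-1}\mathbf c\,\Phi_b+O(\|\Phi_{b+1}\|).\tag{3.2}$$

The pairs $(R,R_0)$ are those defined by minuscule coweights. In each case the $\mathcal W(R)$-module $\mathbb C[\mathcal W(R)/\mathcal W(R_0)]$ is a sum of irreducibles $\sigma_0,\dots,\sigma_r$, where $\sigma_i$ first occurs in polynomials in degree $i$. They are listed below in the notation of [GP00]. Let $c_i$ be the scalar by which $\mathbf c$ acts on $\sigma_i$. It is computed from the character values at reflections.

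Put $c_{(b)}=\max_{i\le\min(b,r)}c_i$. Only the $\sigma_i$ with $i\le b$ contribute to $\Phi_b$, so (3.2) gives
$$\|\Phi_b(u)\|\lesssim u^{-c_{(b)}}\Big(1+\int_u^{1/2}x^{c_{(b)}}\|\Phi_{b+1}(x)\|\,dx\Big).$$
For large $b$ we have $\Phi_{b+1}=\Phi_b$, and Gronwall's inequality gives $\|\Phi_b\|\lesssim u^{-c_{(b)}}$. Downward induction yields
$$F((1-u)Y_0)\lesssim u^{-e}|\log u|^\delta,\qquad e=\max_i(c_i-i),$$
where the maximum is attained $\delta+1$ times. By (1.4) it remains to check that $e=\sum_j(a_j+n_j)$, that $\delta=1$ if $a_r=n_r=0$, and that $\delta=0$ otherwise.

*Case 1: $R$ is simply laced.* No $(\beta_j\pm\beta_{j+1})/2$ is a root, so $a_j=m-1$. Put $h_j=2+|\Gamma_j\cap S|$.

| $(R,R_0)$ | $r$ | $\sigma_i$ | $h_j$ |
|---|---|---|---|
| $(A_{q-1},A_{r-1}\times A_{q-r-1})$ | $r\le q/2$ | $(q-i,i)$ | $q+2-2j$ |
| $(D_q,A_{q-1})$ | $\lfloor q/2\rfloor$ | $\{(q-i),(i)\}$, one half if $2i=q$ | $2q+2-4j$ |
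| $(D_q,D_{q-1})$ | $2$ | trivial, reflection, $\{(q-1,1),\emptyset\}$ | $2q-2,\ 2$ |
| $(E_6,D_5)$ | $2$ | $\phi_{1,0},\phi_{6,1},\phi_{20,2}$ | $12,\ 6$ |
| $(E_7,E_6)$ | $3$ | $\phi_{1,0},\phi_{7,1},\phi_{27,2},\phi_{21,3}$ | $18,\ 10,\ 2$ |

In every row $c_i=\frac m2(h_1+\dots+h_i)$. Thus $c_i-i=\sum_{j\le i}(a_j+n_j)$, and the claim follows from Lemma 1.3(ii).

In the remaining cases let $m'$ be the multiplicity of the short roots of $R$. By the classification of real forms, either $m=1$ or $(m,m')\in\{(2,2),(3,4)\}$. So $m'=2(m-1)$ whenever $m>1$.

*Case 2: $(C_r,A_{r-1})$, $r\ge2$.* Here $\sigma_i=((r-i),(i))$, $c_i=mi+m'i(r-i)$, and $n_j=\frac{m'}2(r-j)$.

If $m=1$, the $a_j$ are $0,\frac{m'}2,0,\dots$. Both $e$ and $\sum(a_j+n_j)$ equal $m'\lfloor r^2/4\rfloor$. The maximum is attained twice exactly when $r$ is odd, that is, when $a_r=0$.

If $m>1$, then $c_i-i=(m-1)i(2r+1-2i)$. Its maximum is attained once and equals $(m-1)r(r+1)/2=\sum(a_j+n_j)$.

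*Case 3: $(B_q,B_{q-1})$, $q\geq3$.* Here $r=2$, and the $\sigma_i$ are the trivial representation, the reflection representation, and $((q-1,1),\emptyset)$. We have
$$c_1=(q-1)m+m',\quad c_2=qm,\quad n_1=(q-2)m+\tfrac{m'}2,\quad n_2=0,\quad a_1=m-1,\quad a_2=\tfrac{m'}2.$$
The maximum is attained only at $i=1$ and equals $a_1+n_1+a_2$. ∎

### From rays to uniform estimates

**Lemma 3.2.** *Let $\mathcal B$ be closed. Suppose that $F\lesssim\Psi_{\mathcal B}$ along every ray from $0$ in $\mathcal A$, with a constant depending on the ray. Then $F\lesssim\Psi_{\mathcal B}$ uniformly on $\mathcal A$.*

**Proof.** By compactness we may work near one boundary point, where $\Psi_{\mathcal B}\asymp\Psi_B$ for a single chain $B$. We use the nested set coordinates of [DP95].

Let $\alpha_0=\varepsilon_\beta,\alpha_1,\alpha_2,\dots$ be the affine simple roots. Those vanishing at the chosen point form a Dynkin diagram of finite type. Given a nearby point of the open alcove, choose in each component $I$ of this diagram a node $i(I)$ where $\alpha_i$ is largest. Delete it and repeat with the components that remain. This produces one of finitely many nested families of connected sets $I$. Put
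$$u_I=\alpha_{i(I)}/\alpha_{i(I^+)}\in(0,1],$$
where $I^+$ is the next larger member; the denominator is $1$ if there is none. Add linear coordinates along the face.

Every $\alpha$ or $\varepsilon_\alpha$ ($\alpha>0$) that vanishes at the chosen point is a nonnegative combination of the $\alpha_i$ with connected support. It is therefore the product of the $u_I$ for which $I$ contains that support, times a polynomial that is positive on the closed chart. So (3.1) has logarithmic poles along the coordinate divisors. By the local theory of such flat connections [De70], near each point of the closed chart $F$ is a finite sum
$$F=\sum h_{\sigma,\delta}\prod_Iu_I^{\sigma_I}(\log u_I)^{\delta_I},\tag{3.3}$$
with $h_{\sigma,\delta}$ holomorphic, $\sigma_I\in\mathbb C$ and $\delta_I\in\mathbb Z_{\ge0}$.

The members of the family that contain the node $0$ are totally ordered. Hence $\varepsilon_{\beta_j}/d_j$ is comparable to the product of those $u_I$ for which, on the face defined by $I$, one has $\beta_j\in S$ and $n_j=0$. There is at most one such $I$. Indeed, $n_j=0$ forces $j=r$. The list above then shows that $S=\{\alpha:\alpha(H_1+\dots+H_j)=2\}$, and $I$ is the union of the supports of the $\varepsilon_\alpha$, $\alpha\in S$. Therefore
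$$\Psi_B\asymp\prod_Iu_I^{-e_I}(1+|\log u_I|)^{k_I}$$
for suitable $e_I,k_I$.

Let one $u_I$ tend to $0$, keeping the other coordinates fixed and the other $u$'s positive. Then $Y$ moves linearly to a point $Y_0$ at which exactly the $\alpha_i$, $i\in I$, vanish. If $0\notin I$, then $F$ stays bounded. If $0\in I$, then Lemma 2.1(iii) gives $F(Y)\asymp F((1-u_I)Y_0)$, and the same comparison holds for $\Psi_B$. In either case the hypothesis gives $F=O(u_I^{-e_I}|\log u_I|^{k_I})$.

This holds for an open set of values of the other coordinates. By uniqueness of asymptotic expansions, the series (3.3) contains no monomial with $\operatorname{Re}\sigma_I<-e_I$, and none with $\operatorname{Re}\sigma_I=-e_I$ and $\delta_I>k_I$. Since this is true for every $I$, we get $F\lesssim\Psi_B$ locally on the closed chart. Compactness finishes the proof. ∎

**Corollary 3.3.** *On $\mathcal A$ we have $F_\pi\lesssim\sum_B\Psi_B$, where the sum is over all chains.* ∎

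## §4 The growth of $s_\pi$

Fix a chain $B=(\beta_1,\dots,\beta_k)$. Let $G_j$ be the simply connected simple group whose Lie algebra is generated by the root spaces of $\Sigma_j$, and put $L_j=G_j\times\exp\mathfrak c_j$. We write $\mathcal A_j,\Lambda_j,g_j$ for the objects of §§1–2 belonging to $G_j$, and we fix the choices of root vectors $E$ once and for all. Starting from $\chi_1=0$, Proposition 2.3 produces characters $\chi_j$ whose parameters are the $\ell_j$ of §1.

Let $\mathcal P_j$ be the standard Borel space of normalized pure positive definite $\chi_j$-spherical functions on $L_j$. Each $\nu\in\mathcal P_j$ is the product of such a function on $G_j$ and a unitary character of $\exp\mathfrak c_j$. Apply Proposition 2.3 to the first factor and keep the second. This gives a function $\nu'$. We put $\nu'=0$ if the first factor is trivial. Write $F_\nu$ and $F'_\nu$ for the Laplace transforms of $\nu$ and $\nu'$.

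For $j<k$, the Bochner–Godement theorem represents $\nu'$ by a unique positive measure $\lambda_\nu$ on $\mathcal P_{j+1}$. It depends measurably on $\nu$, by uniqueness and because $\nu'$ is a pointwise limit. Define
$$\lambda_1=\delta_{\phi_\pi},\qquad\lambda_{j+1}=\int\lambda_\nu\,d\lambda_j(\nu),\qquad F_0=F_\pi,\qquad F_j=\int F'_\nu\,d\lambda_j(\nu).$$
Infinite values are allowed for now. Note that $F_{j-1}=\int F_\nu\,d\lambda_j(\nu)$.

Let $\mathcal B_\pi$ be the set of chains for which $F_k\ne0$. Equivalently, $\lambda_k$ gives positive mass to the functions that are non-trivial on $G_k$. This set is closed and contains $(\beta)$.

**Lemma 4.1.** *If $B\in\mathcal B_\pi$, then $F_\pi\gtrsim\Psi_B$ on $\mathcal A$.*

**Proof.** Let $\mathcal E_j$ be the set of $\nu\in\mathcal P_j$ for which $F_\nu\gtrsim\Theta_j\cdots\Theta_k$ on $\mathcal A_j$. Suppose that $j<k$ and $\lambda_\nu(\mathcal E_{j+1})>0$, or that $j=k$ and $\nu'\ne0$. We claim that $\nu\in\mathcal E_j$.

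Real exponentials are bounded below on bounded sets. Hence Proposition 2.3 and (2.5) give
$$C_\nu(Y')\gtrsim M(Y):=\prod_{\alpha\in\Gamma_j}\varepsilon_\alpha^{-m_\alpha/2}\;\Theta_{j+1}\cdots\Theta_k\qquad(Y\in\mathcal A_j).$$
Since $F_\nu\ge1$ on $\mathcal A_j$, we may assume $\beta_j(Y)\ge\pi/2$. Put $\varepsilon=\varepsilon_{\beta_j}(Y)$.

If $\ell_j>0$, Lemmas 2.1(iii) and 2.2 give $F_\nu\gtrsim\varepsilon^{-\ell_j}C_\nu$, which proves the claim.

Let $\ell_j=0$. Every positive root $\alpha\ne\beta_j$ of $\Sigma_j$ is dominated by an element of $\Gamma_j$, so $\varepsilon_\alpha\ge d_j$. Thus $M((1-u)Y)\asymp M(Y)$ for $0\le u\le d_j/2\pi$. Integrating along the ray, with Lemmas 2.1(i) and 2.2, gives
$$F_\nu(Y)\gtrsim M(Y)\int_0^{d_j/2\pi}\frac{du}{(\varepsilon+u)^m}\gtrsim\Theta_j\cdots\Theta_k.$$
This proves the claim.

Since $B\in\mathcal B_\pi$, the claim gives $\lambda_k(\mathcal E_k)>0$. By downward induction $\lambda_j(\mathcal E_j)>0$ for all $j$, and so $\phi_\pi\in\mathcal E_1$. ∎

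**Lemma 4.2.** *For every chain, $F_j$ is finite on $\mathcal U_j$.*

**Proof.** Assume this for smaller indices, and let $Z\in\mathcal U_j$. Form the quantity (2.2) for $t\mapsto F_{j-1}(\frac t2H_j+Z)$. By Lemma 2.2 and monotone convergence, it increases to $\Lambda_j(Z)F_j(Z)\in[0,\infty]$. So (2.3) holds for this function. Iterating gives
$$F_j(Z)=\mathrm{const}\cdot\lim_{t_j\uparrow\pi}\cdots\lim_{t_1\uparrow\pi}\frac{F_\pi(Y)}{\prod_{i\le j}g_i(\pi-t_i)\Lambda_i(p_iY)},\qquad Y=\sum_{i\le j}\tfrac{t_i}2H_i+Z.\tag{4.1}$$

This expression is invariant under reflections in the roots orthogonal to $\beta_1,\dots,\beta_j$. We may therefore take $Z$ dominant for those roots. Choose $\rho>1$ with $P_j+\rho Z\in\overline D$. If $\pi>t_1\ge\dots\ge t_j\ge\pi/\rho$, then (1.3) shows that all roots of $\Gamma_1,\dots,\Gamma_j$ are nonnegative at $Y$. So $Y\in\mathcal A$.

The limit point $P_j+Z$ has chain $(\beta_1,\dots,\beta_j)$. Near it, Corollary 3.3 gives $F_\pi\lesssim\Theta_1\cdots\Theta_j$. By (2.5), the quotient in (4.1) is bounded. ∎

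We can now prove the main theorem.

**Theorem 4.3.** *Let $G$ be simple, and let $\pi$ be any non-trivial irreducible unitary $K$-spherical representation. There are constants $0<c_\pi\le C_\pi$ such that, for all $g\in G$ and $Y\in\mathcal A$,*
$$c_\pi\sum_{B\in\mathcal B_\pi}\Psi_B(Y)\ \le\ s_\pi\big(g\exp(iY/2)K_{\mathbb C}\big)\ \le\ C_\pi\sum_{B\in\mathcal B_\pi}\Psi_B(Y).$$
*The closed set $\mathcal B_\pi$ has the following properties.*

(i) *It contains $(\beta)$.*

(ii) *If it contains $(\beta_1,\dots,\beta_k)$, then it contains every chain $(\beta_1,\dots,\beta_{k+1})$ with $\ell_{k+1}>0$.*

(iii) *If $\pi$ is tempered, then it contains all chains.*

**Proof.** Property (i) has been noted. For (ii), we have $\lambda_{k+1}\neq0$, and no element of $\mathcal P_{k+1}$ is trivial on $G_{k+1}$. For (iii), Proposition 2.3(iii) shows inductively that $\lambda_j$ is non-zero and is carried by tempered functions. These are non-trivial on the non-amenable group $G_j$.

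The lower bound is Lemma 4.1. By Lemma 3.2, it suffices to prove the upper bound along the ray to each $Y_0\in\overline{\mathcal A}\cap\partial D$. Let $(\beta_1,\dots,\beta_r)$ be the chain of $Y_0$, and let $k$ be the length of its longest initial segment in $\mathcal B_\pi$. If $k=r$, Proposition 3.1 applies.

Assume $k<r$, so that $F_{k+1}=0$. Put $Z_j=p_jY_0$ and $f_j(s)=F_j(sZ_j)$ for $\frac12\le s<1$. These values are finite by Lemma 4.2. For $j\le k+1$ we claim that
$$f_{j-1}(s)\lesssim\begin{cases}(1-s)^{-\ell_j-n_j}f_j(s)&(\ell_j>0),\\[2pt]1+\displaystyle\int_{1/2}^s(1-x)^{-m-n_j}f_j(x)\,dx&(\ell_j=0).\end{cases}\tag{4.2}$$

To prove this we need estimates for $F_\nu$, $\nu\in\mathcal P_j$, whose constants do not depend on $\nu$. They come from the inequality $Q_\nu\le C_\nu=\Lambda_jF'_\nu$ and from $\Lambda_j(sZ_j)\asymp(1-s)^{-n_j}$.

If $\ell_j>0$, then $Q_\nu\ge\ell_j\sin^2\frac t2\cos^{\ell_j}\frac t2\,F_\nu$. Integration against $\lambda_j$ gives (4.2).

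Let $\ell_j=0$. Write $Z_{j-1}=X+Z$ with $X\in\mathfrak b_j$ and $Z\in\mathfrak c_j$. By Lemma 1.3(iii), there is $\rho>1$ with $\rho Z\in\mathcal U_{j-1}$. Convexity and positivity of $F_\nu$ give
$$\langle\nabla F_\nu(sZ_{j-1}),\ \rho Z-sZ_{j-1}\rangle\le F_\nu(\rho Z).$$
Since $\rho Z-sZ_{j-1}=(\rho-s)Z_{j-1}-\rho X$, Lemma 2.1(i) yields
$$(\rho-s)\frac d{ds}F_\nu(sZ_{j-1})\le F_\nu(\rho Z)+\rho\,\partial_XF_\nu(sZ_{j-1})\lesssim F_\nu(\rho Z)+(1-s)^{-m-n_j}F'_\nu(sZ_j).$$
This also holds when $\nu$ is trivial on $G_j$. Integrate in $s$ and against $\lambda_j$. As $F_{j-1}(\rho Z)$ is finite by Lemma 4.2, we obtain (4.2).

Since $f_{k+1}=0$, the estimate (4.2) shows that $f_k$ is bounded. For $j\le k$ we have $n_j>0$ by Lemma 1.3(ii), so the remaining integrations produce no logarithms. Hence
$$F_\pi(sY_0)\lesssim(1-s)^{-\sum_{j\le k}(a_j+n_j)}\asymp\Psi_{\mathcal B_\pi}(sY_0).\qquad∎$$

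Restricting to rays gives the following sharpening of [KS05, Th. 2.4].

**Corollary 4.4.** *Let $X\in\partial\Omega$ be dominant, and let $n_1$ be computed at $Y_0=2X$. Let $\pi$ be as in Theorem 4.3, and write $s(\varepsilon)=s_\pi(\exp(i(1-\varepsilon)X)K_{\mathbb C})$ for $0<\varepsilon\le\frac12$.*

(i) *If $X$ is interior to a facet, then $s(\varepsilon)\asymp|\log\varepsilon|$ for $m=1$, and $s(\varepsilon)\asymp\varepsilon^{1-m}$ for $m>1$.*

(ii) *Otherwise $n_1\ge\frac12$ and $s(\varepsilon)\gtrsim\varepsilon^{1-m-n_1}$.*

**Proof.** The point $X$ is interior to a facet exactly when $S=\{\beta\}$. By Lemma 1.3 this is equivalent to $n_1=0$. Now apply Theorem 4.3 and (1.4). ∎

**Example 4.5.** Let $G=\mathrm{Sl}(n,\mathbb R)$. The chains are $(e_1-e_n,\dots,e_k-e_{n+1-k})$ with $k\le n/2$. So $F_\pi\asymp\Theta_1\cdots\Theta_k$ for a single integer $k=k(\pi)$. For $n=3$, with $\varepsilon_{ij}=\pi-y_i+y_j$, every non-trivial $\pi$ satisfies
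$$F_\pi\asymp\frac{1+\log\big(\min(\varepsilon_{12},\varepsilon_{23})/\varepsilon_{13}\big)}{\sqrt{\varepsilon_{12}\,\varepsilon_{23}}}.$$

For $n\ge4$ the rate depends on $\pi$. Tempered representations have $k=\lfloor n/2\rfloor$. The spherical constituent of $L^2(\mathbb P^{n-1}(\mathbb R))$ has
$$F_\pi(Y)=\int_{S^{n-1}}\Big|\sum e^{iy_j}x_j^2\Big|^{-n/2}dx.$$
Consider the ray to the vertex with $y_1=y_2=y_3+\pi=\dots=y_n+\pi$. Along it this integral has order $u^{1-n/2}$, as does $\Theta_1$, while $\Theta_2$ is unbounded. Thus $k=1$, and the general lower bound $\Psi_{(\beta)}$ is attained on all of $\mathcal A$.

**Remark 4.6.** For non-tempered $\pi$, the set $\mathcal B_\pi$ is specified by the recursion at the start of this section. We do not give a formula for it in terms of the Langlands parameter. In some cases Theorem 4.3(i) and (ii) already determine it, so that all non-trivial $\pi$ have the same growth. This happens in rank one, for $\Sigma$ of type $A_2$ or $G_2$, and for Hermitian groups of rank two.

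## References

[AG90] Akhiezer, D. N., and S. G. Gindikin, *On Stein extensions of real symmetric spaces*, Math. Ann. **286** (1990), 1–12.

[Ch91] Cherednik, I., *A unification of Knizhnik–Zamolodchikov and Dunkl operators via affine Hecke algebras*, Invent. Math. **106** (1991), 411–431.

[DP95] De Concini, C., and C. Procesi, *Hyperplane arrangements and holonomy equations*, Selecta Math. **1** (1995), 495–535.

[De70] Deligne, P., "Équations différentielles à points singuliers réguliers", Lecture Notes in Math. **163**, Springer, 1970.

[Fo89] Folland, G. B., "Harmonic Analysis in Phase Space", Princeton University Press, 1989.

[GP00] Geck, M., and G. Pfeiffer, "Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras", Oxford University Press, 2000.

[HS94] Heckman, G., and H. Schlichtkrull, "Harmonic Analysis and Special Functions on Symmetric Spaces", Academic Press, 1994.

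[Ho82] Howe, R., *On a notion of rank for unitary representations of the classical groups*, in: Harmonic Analysis and Group Representations, Liguori, 1982, 223–331.

[Ko12] Kostant, B., *The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group*, Mosc. Math. J. **12** (2012), 605–620.

[KO08] Krötz, B., and E. Opdam, *Analysis on the crown domain*, Geom. Funct. Anal. **18** (2008), 1326–1421.

[KS04] Krötz, B., and R. J. Stanton, *Holomorphic extensions of representations: (I) automorphic functions*, Ann. of Math. **159** (2004), 641–724.

[KS05] Krötz, B., and R. J. Stanton, *Holomorphic extensions of representations: (II) geometry and harmonic analysis*, Geom. Funct. Anal. **15** (2005), 190–245.

[Op95] Opdam, E., *Harmonic analysis for certain representations of graded Hecke algebras*, Acta Math. **175** (1995), 75–121.

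[Sa07] Salmasian, H., *A notion of rank for unitary representations of reductive groups based on Kirillov's orbit method*, Duke Math. J. **136** (2007), 1–49.

[Si24] Simon, T., *Polynomial growth of holomorphic extensions of orbit maps of $K$-finite vectors at the boundary of the crown*, arXiv:2403.13572.

[We03] Weissman, M. H., *The Fourier–Jacobi map and small representations*, Represent. Theory **7** (2003), 275–299.
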